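\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts,amssymb,bm}

\def\vac{{\rm vac}}
\def\x{{\bm x}}
\def\IV{{\rm IV}}
\def\I{{\rm I}}
\def\A{{\cal A}}

\begin{document}

\title{Quantum matter without a local rest frame anywhere in spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We show that every unitary four-dimensional conformal field theory, including ${\cal N}=4$ super-Yang-Mills theory at any coupling and any number of colors, has normalizable states of finite energy whose energy-momentum tensor has no time-like or null eigenvector at any point of Minkowski spacetime. More generally, the region without a rest frame can be given any shape, up to an arbitrarily thin boundary layer and at an arbitrarily small cost in mean energy, and the density matrices that realize a given shape are dense. The construction of the states also covers the free massive scalar. From the Wightman axioms alone, we further show that the rest frame can be removed from any bounded region in any theory with an energy-momentum tensor.
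}

\maketitle

\section{Introduction}
\noindent
The flow velocity of relativistic matter is usually defined as the time-like eigenvector of its energy-momentum tensor. For the expectation value of this tensor in a quantum state, such an eigenvector need not exist. The tensor can be of type IV in the classification of Hawking and Ellis \cite{HE}, in which case every observer sees an energy flux. Since this requires negative null energy, and negative energy has to be compensated by positive energy elsewhere \cite{BFR}, one might expect the rest frame to be lost only in limited regions or for a limited time. In this work we show that in four dimensions there is no such limitation.

Roman \cite{Roman} argued that type IV tensors occur near evaporating black holes. For the Unruh state they were found far from the horizon by Mart\'in-Moruno and Visser \cite{MMV}, and throughout the exterior, for a conformal scalar, by Abdolrahimi, Page and Tzounis \cite{APT}. These examples rely on a curved background and a steady Hawking flux. In flat spacetime the closest work is that of Arnold, Romatschke and van der Schee \cite{ARS}. They found type IV regions about one de Broglie wavelength wide for a free massive scalar. They also found such regions numerically in collisions in ${\cal N}=4$ super-Yang-Mills theory (SYM) at infinite coupling and infinite number of colors, before hydrodynamics sets in. More recently, Dumitru and Noronha \cite{DN} inferred a type IV region inside the proton from lattice form factors. Each of these flat-space results concerns a particular theory and a part of spacetime. The general theorem of Epstein, Glaser and Jaffe \cite{EGJ} guarantees negative energy densities in every theory, but a negative energy density is compatible with a rest frame.

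We will first explain why tensors of the block diagonal form studied in \cite{ARS} cannot be of type IV everywhere, and then give a finite sum of plane waves that evades the obstruction. From it we construct, in any four-dimensional conformal field theory (CFT) and for the free massive scalar, a finite energy state that is of type IV on an arbitrarily prescribed set $\A$ and has a rest frame outside an arbitrarily thin neighborhood of $\A$. The set $\A$ may be all of spacetime. Finally we treat general quantum field theories, where we obtain type IV on any bounded region. The derivations are analytic and involve no expansion in the coupling or the number of colors.

\section{Local rest frame and averaged null energy \label{sec:lrf}}
\noindent
Let $X^{\mu\nu}$ be a real symmetric tensor.\footnote{The metric is mostly plus. We fix a laboratory frame, and write $|x|$, $|p|$ and $|X|$ for the Euclidean norm of the components in that frame. Distances between spacetime points are measured with this norm. For functions, $\|\cdot\|$ is the norm of $L^2(\mathbb{R}^4)$, a star denotes spacetime convolution, and $\hat f(p)=\int d^4x\,e^{-ip\cdot x}f(x)$.} It is of type IV when
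\begin{equation}
X^\mu{}_\nu \text{ has a non-real eigenvalue.} \tag{IV}\label{IV}
\end{equation}
Such a tensor has no causal eigenvector. Indeed, if $u$ is a time-like eigenvector, then $X$ acts as a symmetric operator on the Euclidean space $u^\perp$. If $\ell$ is a null eigenvector, the same holds on $\ell^\perp/\ell$, and the two remaining eigenvalues equal that of $\ell$. In both cases all eigenvalues are real. In contrast, $X$ has a unique local rest frame when
\begin{equation}
X^\mu{}_\nu \text{ has a simple real eigenvalue with a time-like eigenvector.} \tag{LRF}\label{LRF}
\end{equation}
Both conditions are unchanged if $X$ is multiplied by a positive number. Both are also open, by continuity of eigenvalues and of the eigenvectors of simple eigenvalues (see also \cite{core}).

Consider first a tensor field with $T^{0i}=T^{zi}=0$ for $i=x,y$, as in the planar examples of \cite{ARS}. With the null vectors $\ell_\pm^\mu=(\pm1,0,0,1)$, condition (\ref{IV}) reads
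\begin{equation}
(T^{00}+T^{zz})^2-4(T^{0z})^2=\big(T_{\mu\nu}\ell_+^\mu\ell_+^\nu\big)\big(T_{\rho\sigma}\ell_-^\rho\ell_-^\sigma\big)<0 .
\end{equation}
If this held on an entire $tz$ plane, by continuity the same factor would be negative throughout. That contradicts the averaged null energy condition (ANEC) \cite{FLPW,HKT}, according to which the integral of $\langle T_{\mu\nu}\rangle\ell^\mu\ell^\nu$ along a complete null line with tangent $\ell$ is non-negative. The same argument excludes states that are everywhere of type IV in any $1+1$ dimensional theory obeying the ANEC. We will therefore need the shear components $T^{0i}$ and $T^{zi}$, which allow the direction of negative null energy to move.

\section{An example with plane waves \label{sec:waves}}
\noindent
Our states will be superpositions of the vacuum with a small excitation, as in \cite{EGJ,DF,ARS}. The interference term in $\langle T^{\mu\nu}\rangle$ then contains only momenta that physical states can carry. We thus look for a conserved and traceless tensor field that is of type IV everywhere and is built from time-like momenta only. In particular it must average to zero. A single wave cannot work, since by conservation its momentum is a time-like eigenvector.

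Let $0<\nu<1/2$, and introduce a slowly rotating basis of the $xy$ plane and two phases,
\begin{equation}
e_1=(\cos\nu t,\sin\nu t),\qquad e_2=(-\sin\nu t,\cos\nu t),\qquad \theta_\pm=t\mp(1-2\nu)z .
\end{equation}
In terms of the potentials
\begin{equation}
\Phi^i=\tfrac12\left(e_1^i\sin\theta_+-e_2^i\sin\theta_-\right),\qquad
\chi=\tfrac1{32}\left(\cos2\theta_--\cos2\theta_+\right),
\end{equation}
we define a symmetric tensor field by
\begin{align}
\tau_\IV^{00}&=\partial_z^2\chi, &
\tau_\IV^{0z}&=-\partial_t\partial_z\chi, &
\tau_\IV^{zz}&=\partial_t^2\chi, \nonumber\\
\tau_\IV^{0i}&=-\partial_z\Phi^i, &
\tau_\IV^{zi}&=\partial_t\Phi^i, &
\tau_\IV^{ij}&=e_1^ie_1^j-e_2^ie_2^j-\tfrac12\delta^{ij}(\partial_t^2-\partial_z^2)\chi .
\label{tauIV}
\end{align}
It depends only on $t$ and $z$, and is exactly conserved and traceless. Up to an overall sign, the momenta $(p^0,p^z)$ that occur are
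\begin{equation}
(2\nu,0),\qquad \big(1+\nu,\pm(1-2\nu)\big),\qquad \big(1-\nu,\pm(1-2\nu)\big),\qquad \big(2,\pm2(1-2\nu)\big),
\end{equation}
all of which are time-like.

Carrying out the derivatives gives $\tau_\IV=\tau_0+O(\nu)$, uniformly in spacetime, where
\begin{equation}
\tau_0=(e_1+\alpha\ell_+)^{\otimes2}-(e_2+\beta\ell_-)^{\otimes2}-\tfrac18\left(\ell_+^{\otimes2}-\ell_-^{\otimes2}\right),
\label{tau0}
\end{equation}
with $\alpha=\frac12\cos\theta_+$ and $\beta=\frac12\cos\theta_-$. The last term is a constant energy flux. It appears on completing the squares, even though every wave has zero mean. This device is borrowed from the corrugations used by Nash and Kuiper for isometric embeddings \cite{Nash}.

Write $c_\pm=\cos2\theta_\pm$, so that $8\alpha^2=1+c_+$ and $8\beta^2=1+c_-$. Using $\ell_+\cdot\ell_-=2$, the matrix of $(\tau_0)^\mu{}_\rho$ in the basis $(e_1,e_2,\ell_+,\ell_-)$ is
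\begin{equation}
\begin{pmatrix}
1&0&0&2\alpha\\
0&-1&-2\beta&0\\
\alpha&0&0&c_+/4\\
0&-\beta&-c_-/4&0
\end{pmatrix},
\end{equation}
and its characteristic polynomial is
\begin{equation}
P(\lambda)=\lambda^2(\lambda^2-1)-\tfrac1{16}(1+c_+\lambda)(1-c_-\lambda).
\end{equation}
On the circle $|\lambda|=1/2$ the first term has modulus at least $12/64$ and the second at most $9/64$. By Rouch\'e's theorem $P$ has two roots inside this circle. Neither is real, because $P(\lambda)<0$ for $-1/2\le\lambda\le1/2$. Hence $\tau_0$ is of type IV for all values of the three angles $\nu t$, $\theta_+$ and $\theta_-$. These values of $\tau_0$ form a compact set that does not depend on $\nu$. Since (\ref{IV}) is open, we can fix $\nu>0$ so small that all values of $\tau_\IV$ lie in a compact set of type IV tensors.

We also need a field that has a rest frame everywhere. Take $\tau_\I^{0\mu}=0$ and let the spatial $3\times3$ block be
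\begin{equation}
\tau_\I=3\,{\bm n}\otimes{\bm n}-\mathbf{1},\qquad {\bm n}=\tfrac1{\sqrt3}\big(\sqrt2\cos t,\sqrt2\sin t,1\big).
\label{tauI}
\end{equation}
This field is conserved and traceless, has zero mean, and contains only the frequencies $1$ and $2$ at zero spatial momentum. Its eigenvalues are $0,2,-1,-1$, and the first belongs to the time direction, so (\ref{LRF}) holds.

Only two properties of these fields will be used. First, each is a finite sum $2\,{\rm Re}\sum_JE_Je^{ip_J\cdot x}$, with $p_J$ future-directed and time-like, and $E_J$ traceless and transverse to $p_J$. Second, by compactness there is a $\gamma>0$ such that, for every point $x$ and every real symmetric $X$,
\begin{equation}
|X-\tau_\IV(x)|\le3\gamma\ \Rightarrow\ \text{(\ref{IV})},\qquad\quad
|X-\tau_\I(x)|\le3\gamma\ \Rightarrow\ \text{(\ref{LRF})}.
\label{margin}
\end{equation}

\section{Finite energy states in conformal field theory \label{sec:cft}}
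\noindent
We now turn these waves into normalizable states. With $T(f)=\int d^4x\,f_{\mu\nu}T^{\mu\nu}$ and $\langle\vac|T^{\mu\nu}|\vac\rangle=0$, consider
\begin{equation}
|\Psi\rangle=\frac{|\vac\rangle+|\psi\rangle}{\sqrt Z},\qquad |\psi\rangle=T(f)|\vac\rangle,\qquad Z=1+\langle\psi|\psi\rangle .
\label{state}
\end{equation}
Suppressing indices, the exact expectation value is
\begin{equation}
Z\,\langle T(x)\rangle_\Psi=2\,{\rm Re}\,\langle\vac|T(x)|\psi\rangle+\langle\psi|T(x)|\psi\rangle .
\label{exact}
\end{equation}
The first term will be made to follow the plane waves, multiplied by a decaying envelope. The second term carries the energy of the state out to infinity. For a rapidly decaying envelope it eventually dominates, however small $\psi$ is. The main task is to find an envelope that is normalizable and yet exceeds, at every point, the second term that it generates itself.

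We take the theory to be a unitary four-dimensional CFT with an energy-momentum tensor, or a free scalar of mass $m$, and use two known facts. The first is the spectral representation of the two-point function \cite{CFL}. If $\hat f(p)$ is traceless, transverse to $p$ and supported inside the forward light cone, then
\begin{equation}
\langle\vac|T^{\mu\nu}(x)\,T(f)|\vac\rangle=\int\frac{d^4p}{(2\pi)^4}\,e^{ip\cdot x}\rho(-p^2)\,\hat f^{\mu\nu}(p).
\label{twopoint}
\end{equation}
The spin-two spectral density $\rho(M^2)$ is a positive multiple of $M^4$ in a CFT, and of $M^4(1-4m^2/M^2)^{5/2}$ for the scalar above threshold. The second fact is that in every four-dimensional CFT the Wightman three-point function is
\begin{equation}
\langle TTT\rangle=n_s\langle TTT\rangle_{\rm scalar}+n_f\langle TTT\rangle_{\rm fermion}+n_v\langle TTT\rangle_{\rm Maxwell},
\label{threepoint}
\end{equation}
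where the correlators on the right are those of free massless fields and $n_s,n_f,n_v$ are constants \cite{OP,FLP}. There is no parity-odd structure \cite{Zhib}. The coupling and field content enter only through these constants, whose values will not matter.

Choose a compact set $K$ inside the open forward cone, and a smooth function $h$ supported in $K$ that equals one at all momenta $p_J$ of $\tau_\IV$ and $\tau_\I$. For the scalar we assume for now that $8m^2\le\min_K(-p^2)$. Then $\rho$ and $1/\rho$ are bounded on $K$. Constants denoted by $C$ depend only on the waves, on $K$ and $h$, and on the theory, and they are uniform in this range of $m$.

We call a positive function $w\in L^2(\mathbb{R}^4)$ an \emph{envelope of scale $R$} if
\begin{equation}
w(x+y)\le(1+|y|/R)^5\,w(x)\qquad\text{for all }x,y .
\label{envelope}
\end{equation}
An example is $\kappa(x)=(1+|x|/R)^{-5}$, which is also integrable. Inequality (\ref{envelope}) is preserved by sums and by convolution with non-negative functions. To switch between the two wave fields we use a function $b$ with
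\begin{equation}
0\le b\le1,\qquad |b(x+y)-b(x)|\le|y|/R,
\label{switch}
\end{equation}
and set $\tau_b=b\,\tau_\IV+(1-b)\tau_\I$. Let $b_J=b$ for the modes of $\tau_\IV$ and $b_J=1-b$ for those of $\tau_\I$. For any real $a\in L^2$ we define $|\psi_a\rangle=T(f_a)|\vac\rangle$ by
\begin{equation}
\sigma_a(x)=a(x)\sum_Jb_J(x)E_J\,e^{ip_J\cdot x},\qquad
\hat f_a(p)=\frac{h(p)}{\rho(-p^2)}\,\Pi(p)\,\hat\sigma_a(p),
\label{fa}
\end{equation}
where $\Pi(p)$ projects on traceless tensors transverse to $p$. The vector $\psi_a$ is linear in $a$ and has momentum in $K$. Both $\|f_a\|$ and the norm of $\psi_a$ are at most $C\|a\|$.

Consider first the interference term, for $a$ an envelope of scale $R\ge1$. By (\ref{twopoint}), $\langle\vac|T|\psi_a\rangle=G*\sigma_a$, where $\hat G=h\Pi$. The kernel $G$ is a Schwartz function and $\hat G(p_J)E_J=E_J$, so
\begin{equation}
(G*\sigma_a-\sigma_a)(x)=\sum_J\int d^4y\;G(y)E_J\,e^{ip_J\cdot(x-y)}\big[(ab_J)(x-y)-(ab_J)(x)\big].
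\end{equation}
From (\ref{envelope}) we have $|a(x-y)-a(x)|\le a(x)[(1+|y|/R)^5-1]$. Together with (\ref{switch}), this bounds the square bracket in the integrand by $2a(x)(1+|y|)^5/R$. The integral is therefore at most $Ca(x)/R$. We now fix $R$, independently of $a$ and $b$, so large that
\begin{equation}
\big|\,2\,{\rm Re}\,\langle\vac|T(x)|\psi_a\rangle-a(x)\tau_b(x)\big|\le\gamma\,a(x)\qquad\text{for all }x .
\label{linear}
\end{equation}

Next we estimate the second term of (\ref{exact}). In momentum space,
\begin{equation}
\langle\psi_{a'}|T(x)|\psi_a\rangle=\int d^4p\,d^4p'\,e^{i(p-p')\cdot x}\;\overline{\hat f_{a'}(p')}\;W(p',p)\,\hat f_a(p).
\label{quadratic}
\end{equation}
By (\ref{threepoint}) and Wick's theorem, or by Wick's theorem alone for the massive scalar, each component of $W$ is an on-shell triangle integral
\begin{equation}
\int d^4k\;\delta_m(k)\,\delta_m(p-k)\,\delta_m(p'-k)\,N(k,p,p'),\qquad \delta_m(k)=\theta(k^0)\,\delta(k^2+m^2),
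\label{triangle}
\end{equation}
with a polynomial $N$. The massless integrals were evaluated in \cite{FLP}, but we only need a bound. Since $0\le k^0\le p^0$, the polynomial is bounded for $p,p'\in K$. Configurations with $p'$ parallel to $p$ have measure zero in the phase space of the three particles and can be ignored. In the frame where $p=(M,{\bm 0})$, the first two delta functions leave an angular integral $\frac{|{\bm k}|}{4M}\int d\Omega$. The third is $\delta({\rm const}-2|{\bm p}'||{\bm k}|\cos\vartheta)$, whose angular integral is at most $\pi/(|{\bm p}'||{\bm k}|)$. For $N=1$ the integral (\ref{triangle}) is thus at most $\pi/(4M|{\bm p}'|)$.

The integral vanishes unless $q=p-p'$ is the difference of two momenta on the same mass shell, and such a $q$ is not time-like. In the frame just used this gives $|q^0|\le|{\bm q}|=|{\bm p}'|$. The boosts between that frame and the laboratory are bounded for $p\in K$, and so
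\begin{equation}
|W(p',p)|\le\frac{C}{|p-p'|}\qquad\text{for }p,p'\in K .
\label{Wbound}
\end{equation}
By the Cauchy--Schwarz inequality, the Fourier transform of (\ref{quadratic}) is bounded by $C\|f_a\|\|f_{a'}\|/|q|$, and it is supported in the bounded set $K-K$.\footnote{These estimates are first made for Schwartz functions $f$. Since $1/|q|$ is locally integrable, and $\|f\|$ is equivalent to the norm of $T(f)|\vac\rangle$ for the transverse traceless $\hat f$ supported in $K$, the matrix elements of $T(x)$ are continuous in the Hilbert space norm on these states, uniformly in $x$. They therefore extend uniquely to the square integrable $f$ in (\ref{fa}). They are smooth in $x$ because their Fourier support is bounded.} In four dimensions $1/|q|$ is locally square integrable, so Plancherel's theorem gives
\begin{equation}
\big\|\langle\psi_{a'}|T|\psi_a\rangle\big\|\le C_1\|a\|\,\|a'\| .
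\label{L2}
\end{equation}
This is an analogue of the Strichartz estimate for the wave equation \cite{Strichartz}.

Write $s_a(x)=\langle\psi_a|T(x)|\psi_a\rangle$. This field is unchanged by convolution with a fixed Schwartz function whose Fourier transform equals one on $K-K$. Any Schwartz function is bounded by a multiple of $\kappa$, and hence
\begin{equation}
|s_a(x)|\le C_2\,(\kappa*|s_a|)(x)\qquad\text{for all }x .
\label{pointwise}
\end{equation}

We can now choose $a$ self-consistently. Given an envelope $w$ of scale $R$, we solve
\begin{equation}
a=F(a)\equiv\frac1\gamma\Big(w+C_2\,\kappa*|s_a|\Big).
\label{fixed}
\end{equation}
Let $\Lambda=\gamma^{-1}C_1C_2\int d^4x\,\kappa$. Eqn.\ (\ref{L2}) and Young's inequality give
\begin{equation}
\|F(a)\|\le\frac{\|w\|}\gamma+\Lambda\|a\|^2,\qquad
\|F(a)-F(a')\|\le\Lambda\big(\|a\|+\|a'\|\big)\|a-a'\| .
\end{equation}
If $\|w\|\le\gamma/(8\Lambda)$, then $F$ maps the ball $\|a\|\le2\|w\|/\gamma$ of real functions to itself and contracts distances by a factor of at least two. It therefore has a fixed point, which can be reached by iteration from $a=0$. The right hand side of (\ref{fixed}) is an envelope of scale $R$, so (\ref{linear}) applies to this fixed point. Moreover, (\ref{pointwise}) and (\ref{fixed}) imply $w+|s_a|\le\gamma a$ at every point.

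Take $\psi=\psi_a$ in (\ref{state}), with $\|w\|$ also small enough that $Z\le2$. For later use we allow an additional real symmetric tensor field $S$ with $|S|\le w$, which may be zero. From (\ref{exact}),
\begin{equation}
\Big|Z\big(\langle T(x)\rangle_\Psi+S(x)\big)-a(x)\tau_b(x)\Big|\le\gamma a(x)+|s_a(x)|+2w(x)\le3\gamma\,a(x).
\label{final}
\end{equation}
Dividing by $a(x)>0$ and using (\ref{margin}), we see that $\langle T\rangle_\Psi+S$ satisfies (\ref{IV}) wherever $b=1$, and (\ref{LRF}) wherever $b=0$.

It remains to remove the restrictions on $w$, $b$ and $m$, which we do by raising the frequency of the waves. High-frequency admixtures to the vacuum were used in a similar way in \cite{FHR,FR} to obtain large negative energy averages for free fields. Let $\A$ be any set, $\delta>0$, $w$ any envelope of any scale $L$, and
\begin{equation}
b(x)=\max\{0,\,1-{\rm dist}(x,\A)/\delta\}.
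\end{equation}
Change units by $x'=\omega x$ and $T'(x')=\omega^{-4}T(x'/\omega)$. This leaves the correlators of a CFT unchanged and replaces the scalar mass by $m/\omega$. In the new units $b$ has Lipschitz constant at most $1/(\omega\delta)$, while $w'(x')=\omega^{-4}w(x'/\omega)$ is an envelope of scale $\omega L$ with
\begin{equation}
\|w'\|=\omega^{-2}\|w\| .
\end{equation}
All the assumptions above therefore hold for sufficiently large $\omega$. The resulting $\psi$ has norm $O(\omega^{-2})$, and in the original units its energy is at most $\omega\max_Kp^0$. This proves our main result:

\begin{quote}
\emph{Consider a unitary four-dimensional CFT, or a free scalar of any mass. Let $\A$ be any subset of Minkowski spacetime, $\delta>0$, and $w$ any envelope. For all sufficiently large $\omega$ there is a normalized state $\Psi$ of bounded energy, at distance $O(\omega^{-2})$ from the vacuum and with mean energy $O(\omega^{-3})$, such that $\langle T^{\mu\nu}\rangle_\Psi$ is of type IV at every point of $\A$ and has a unique rest frame at every point at distance $\delta$ or more from $\A$. The same is true of $\langle T^{\mu\nu}\rangle_\Psi+S^{\mu\nu}$ whenever $|S|\le w$.}
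\end{quote}

With $\A=\mathbb{R}^4$ there is no rest frame at any place or any time. With $\A=\{t\ge0\}$ the matter has a rest frame everywhere until $t=-\delta$, loses it everywhere by $t=0$ under its own unitary evolution, and never regains it. Both statements hold in ${\cal N}=4$ SYM at every coupling and number of colors.

In a CFT the freedom to add $S$ shows that such states are not confined to the neighborhood of the vacuum. The theory extends to the cylinder $\mathbb{R}\times S^3$ \cite{LM}, and, with the usual discrete spectrum of scaling dimensions, its Hilbert space is a direct sum of finite-dimensional multiplets of time translations and rotations of the cylinder. Any density matrix can thus be approximated in trace norm by one, $\varrho_0$, that is supported on finitely many multiplets. These symmetries act transitively on the cylinder and unitarily on each multiplet, so the energy-momentum tensor of $\varrho_0$ is bounded there in orthonormal frames at rest. The map $t\pm r\mapsto2\arctan(t\pm r)$ from Minkowski spacetime to the cylinder has a bounded Jacobian. Including the Weyl factor for the vacuum-subtracted $T_{\mu\nu}$, we obtain
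\begin{equation}
|\langle T(x)\rangle_{\varrho_0}|\le\frac{\rm const}{[1+(t-r)^2][1+(t+r)^2]},\qquad r=|\x| .
\end{equation}
The right hand side is square integrable with the measure $r^2dr\,dt$ and obeys (\ref{envelope}) with scale $1/\sqrt2$, so it is an envelope. For any $0<\epsilon<1$ we may therefore apply the main result with $S=\epsilon^{-1}(1-\epsilon)\langle T\rangle_{\varrho_0}$. The density matrix
\begin{equation}
\varrho=(1-\epsilon)\varrho_0+\epsilon\,|\Psi\rangle\langle\Psi|
\end{equation}
has $\langle T\rangle_\varrho=\epsilon(\langle T\rangle_\Psi+S)$ and lies within $2\epsilon$ of $\varrho_0$. Hence, \emph{for any $\A$ and $\delta$, the density matrices that are of type IV on $\A$ and have a rest frame at distance $\delta$ or more from $\A$ are dense in trace norm.} In particular, those with no rest frame anywhere are dense.

\section{Quantum matter without conformal symmetry \label{sec:general}}
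\noindent
The control at infinity in section \ref{sec:cft} came from knowing the three-point function. On a bounded region we can dispense with this, and also with any knowledge of the spectral density. Consider any theory obeying the Wightman axioms \cite{SW} whose fields include a hermitian, symmetric and conserved tensor $T^{\mu\nu}$ with zero vacuum expectation value. We assume that it generates the Hamiltonian $H\neq0$, in the sense that
\begin{equation}
\int d^3x\,\langle\phi|[T^{00}(t,\x),{\cal O}]|\vac\rangle=\langle\phi|H{\cal O}|\vac\rangle
\label{generator}
\end{equation}
as a distribution in $t$. Here ${\cal O}$ is any polynomial in fields smeared over bounded regions, and $\phi$ is any vector in the usual domain ${\cal D}$ generated by smeared fields from the vacuum. We will show that any constant traceless symmetric tensor can be approximated, up to a positive factor, on any bounded region. The argument extends the use of the Reeh--Schlieder theorem in \cite{EGJ}.

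The key step is that, for real symmetric test functions of compact support,
\begin{equation}
T(f)|\vac\rangle=0\quad\Rightarrow\quad\int d^4x\,f_{\mu\nu}\propto\eta_{\mu\nu}.
\label{key}
\end{equation}
Suppose this fails. The integrals of all $f$ with $T(f)|\vac\rangle=0$ form a Lorentz invariant vector space. Symmetric tensors decompose into two inequivalent irreducible representations, the traceless tensors and the multiples of $\eta$, so this space then contains every traceless tensor. Choose nine such functions $f^{(n)}$ whose integrals are a basis of the traceless tensors. By the Reeh--Schlieder theorem, a local operator that annihilates the vacuum is zero \cite{SW}. Thus $T(f^{(n)})$ and all its translates vanish.

Since $H\ne0$ and the vectors ${\cal O}|\vac\rangle$ are dense, we can choose ${\cal O}$ and $\phi$ such that (\ref{generator}) equals one. The tempered distribution $D^{\mu\nu}(x)=\langle\phi|[T^{\mu\nu}(x),{\cal O}]|\vac\rangle$ then satisfies, for $k\ne0$,
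\begin{equation}
\hat f^{(n)}_{\mu\nu}(-k)\,\hat D^{\mu\nu}(k)=0,\qquad \frac{k_\mu}{|k|}\,\hat D^{\mu\nu}(k)=0 .
\label{system}
\end{equation}
Regard this as a linear system for the ten components of $\hat D$. In the limit $k\to0$ along any direction, the first equations force $\hat D\propto\eta$, and the second then force $\hat D=0$. By compactness of the sphere of directions, the system has full rank on a punctured ball $0<|k|<k_0$. It has a smooth left inverse there, so the distribution $\hat D$ vanishes on the punctured ball.

Let $g$ be a Schwartz function with $\int d^4x\, g=1$ and with $\hat g$ supported in $|k|<k_0$. The Fourier transform of $g*D$ is supported at the origin, so $g*D$ is a polynomial. By locality, $D$ vanishes for $|\x|>|t|+r_0$ with some $r_0$. Hence $g*D$ decays rapidly as $|\x|\to\infty$ at fixed $t$, and the polynomial is zero. But (\ref{generator}) gives $\int d^3x\,(g*D^{00})=1$. This contradiction proves (\ref{key}).

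Now let $B$ be a compact region and $\tau$ a constant traceless symmetric tensor. The fields
\begin{equation}
t_\psi(x)=2\,{\rm Re}\,\langle\vac|T(x)|\psi\rangle,\qquad \psi\in{\cal D},
\end{equation}
form a real, translation invariant vector space $V$. They are smooth, as are all matrix elements of $T(x)$ in ${\cal D}$, since a translation of $T$ can be moved to the test functions. We claim that $\tau$ is a uniform limit on $B$ of elements of $V$. Otherwise the Hahn--Banach theorem provides a real, symmetric tensor valued measure $\mu$ on $B$ that annihilates $V$ and has $\tau^{\rho\sigma}\int d\mu_{\rho\sigma}\ne0$. Let $f$ be its convolution with a real, compactly supported test function of unit integral. By translation invariance $f$ also annihilates $V$. Thus ${\rm Re}\,\langle\vac|T(f)|\psi\rangle=0$ for all $\psi\in{\cal D}$, which means $T(f)|\vac\rangle=0$. By (\ref{key}), $\int d\mu=\int d^4x\,f$ is proportional to $\eta$, so its contraction with $\tau$ vanishes. This contradiction proves the claim.

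Take for $\tau$ the pure flux $\tau^{0z}=\tau^{z0}=1$, with eigenvalues $\pm i,0,0$. Choose $\psi$ such that $t_\psi$ is close enough to $\tau$ to be of type IV throughout $B$. Subtracting the vacuum component of $\psi$ does not change $t_\psi$. In the normalized state proportional to $|\vac\rangle+\epsilon|\psi\rangle$ we then have
\begin{equation}
\langle T(x)\rangle=\frac{\epsilon}{1+\epsilon^2\langle\psi|\psi\rangle}\Big(t_\psi(x)+\epsilon\,\langle\psi|T(x)|\psi\rangle\Big).
\end{equation}
The last matrix element is bounded on $B$, so the tensor is of type IV throughout $B$ for all small $\epsilon>0$. We conclude that \emph{in every such theory, and for every bounded spacetime region, there are finite energy states arbitrarily close to the vacuum that have no rest frame anywhere in that region.} In a theory with a mass gap, the region can be arbitrarily many Compton wavelengths across, in both space and time.

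\section{Discussion}
\noindent
A type IV tensor violates the null energy condition \cite{HE,core}, so the states with $\A=\mathbb{R}^4$ violate it at every point of spacetime. This is consistent with the ANEC because the offending null direction changes from point to point. For any fixed null vector $\ell$, the product $p\cdot\ell$ is bounded away from zero on $K$. Along a null line the interference term in (\ref{exact}) therefore has no low frequencies and averages out. Energy inequalities thus restrict where a given observer can find negative energy \cite{BFR}, but, up to a boundary layer, they place no restriction on where the rest frame can be absent.

The results concern expectation values. The states are specially prepared, and we do not claim that a heavy ion collision produces them, or that they are dual to classical geometries like the collisions of \cite{ARS}. Near the vacuum, the fluctuations of $T^{\mu\nu}$ exceed its mean. Large fluctuations are not essential to the effect, however. For $N$ free scalars in the state $\Psi^{\otimes N}$, the mean is multiplied by $N$ and keeps its type at every point, while the standard deviation of any smeared component grows only as $\sqrt N$.

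In conclusion, the absence of a local rest frame occurs on arbitrarily large regions in every four-dimensional Wightman theory with an energy-momentum tensor. In every four-dimensional CFT, and for the free massive scalar, it can extend over all of spacetime, which the ANEC forbids in two dimensions. We have not settled the global question in three dimensions, or in interacting theories without conformal symmetry such as QCD. For the latter, the argument of section \ref{sec:cft} with $b=1$ would apply if, for one choice of units, $\rho$ is bounded above and away from zero on $K$ and the three-point function obeys (\ref{Wbound}).

\end{document}
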